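\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\SR}{R^{\infty}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}

\title{A Short Proof of Lower Bounds on Shelah Rank in the Free Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the lower bounds of de la Nuez Gonz\'alez, Perin and Sklinos on the Shelah rank of hyperbolic tower varieties, with larger exponents in genus at least two. In genus zero we lower their exponent by one, and show by a counterexample that a correction is necessary.
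\end{abstract}

\section{Introduction}

The theory of non abelian free groups is stable \cite{Sela8} but not superstable \cite{Poizat}. One can therefore ask which definable sets have ordinal Shelah rank, and what that rank is. De la Nuez Gonz\'alez, Perin and Sklinos \cite{NPS} took up this question for the varieties of hyperbolic towers. Their main theorem states that if the surfaces of the tower are $\Sigma_1,\dots,\Sigma_m$, from the bottom up, then the rank is at least
\[
\omega^{-\chi(\Sigma_m)}+\dots+\omega^{-\chi(\Sigma_1)}.
\]

We prove this bound with each exponent $-\chi$ replaced by $-\chi+g-1$, where $g$ is the genus. This gives their theorem for all non planar surfaces, orientable or not, and improves the exponent when $g\geq2$.

For planar surfaces our exponent is one less than theirs, and the statement of \cite{NPS} is false as printed. In Section \ref{Planar} we exhibit a floor whose surface is a four-holed sphere and whose variety has rank $\omega$, where that statement predicts at least $\omega^2$. (The argument of \cite[Section 6]{NPS} needs a punctured torus as a subsurface, so it does not apply to planar surfaces.) The counterexample uses much heavier tools than the lower bound, which does not depend on it.

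We keep the basic idea of \cite{NPS}: alternating the automorphisms of a subsurface with a pseudo-Anosov map multiplies the rank by $\omega$. We also quote the same background on stability, elementary embeddings and non superstable formulas. The three main steps of the proof are replaced as follows.
\begin{itemize}
\item Lascar's inequality replaces the transfinite witnessing sequences. It also makes the passage to several floors immediate.
\item Orbits are defined by an explicit existential formula, so neither JSJ theory nor the general definability theorem of \cite{PSForking} is needed. The verification is a direct, topological form of the study of non pinching maps in \cite{Perin,GLS}.
\item One inequality between intersection numbers replaces the hyperbolicity of the curve complex, its boundary and the WPD property. It expresses a case of the proper discontinuity found by McCarthy and Papadopoulos \cite{MP}. It suffices because finite errors do not affect the rank, so we need no free product.
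\end{itemize}
For an orientable surface with $b$ boundary components our bound is $\omega^{3g+b-3}$. Disarlo, Koberda and de la Nuez Gonz\'alez \cite{DKN} obtained the same ordinal as the Morley rank of the curve graph. We do not use their result.

\section{Shelah rank}

Fix a non abelian free group $\F$ of finite rank. We work in a big saturated elementary extension $\M$ of $\F$, and allow imaginaries.

The \textbf{Shelah rank} relative to $\F$ is the least function $\SR$ from non empty definable sets to $Ord\cup\{\infty\}$ with the following property: $\SR(X)\geq\SR(X')+1$ whenever $X'\subseteq X$ forks over a set $A\supseteq\F$ over which $X$ is defined. The \textbf{Lascar rank} $U(a/A)$ is the foundation rank of $\tp(a/A)$ for the relation of forking extension. We use these standard properties, valid in any stable theory (see \cite[Chapter 1]{Pillay}).

\begin{fact}\label{Ranks}
\begin{enumerate}
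\item Non forking extensions preserve $U$, and $U(a/A)=0$ if and only if $a\in\acl(A)$. If $A\subseteq B$ and $b\in\acl(Ba)$, then $U(b/B)\leq U(a/A)$.
\item (Lascar's inequality) $U(ab/A)\geq U(a/Ab)+U(b/A)$, with equality if the right hand side is finite.
\item If $X$ is definable over $\F$ and $a\in X$, then $\SR(X)\geq U(a/\F)$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 1]{PSSuperstable}}]\label{NotSuperstable}
If a finite system of equations over $\F$ has a solution in $\F*\Z$ which does not lie in $\F$, then the set it defines has Shelah rank $\infty$.
\end{fact}

\section{Tower varieties}

\subsection{Floors and towers}

Unless stated otherwise, surfaces are compact and connected, with non empty boundary. A surface $\Sigma$ is \textbf{non exceptional} if $\chi(\Sigma)\leq-2$ or $\Sigma$ is a one-holed torus. Its genus $g(\Sigma)$ is the number of handles if $\Sigma$ is orientable, and the number of crosscaps otherwise. Put
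\[
\xi(\Sigma)=-\chi(\Sigma)+g(\Sigma)-1 .
\]

\begin{definition}
Let $\F\leq T'\leq T$ and let $\Sigma$ be non exceptional. We say that $T$ is a \textbf{hyperbolic floor} over $T'$ with surface $\Sigma$ if:
\begin{itemize}
\item $T$ is the fundamental group of a graph of groups with vertex groups $\pi_1\Sigma,H_1,\dots,H_s$ and one edge for each boundary component of $\Sigma$, which embeds the group of that component in some $H_j$;
\item $T'=H_1*\dots*H_s$ and $\F\leq H_1$;
\item there is a retraction $T\to T'$ under which $\pi_1\Sigma$ has non abelian image.
\end{itemize}
The floor is \textbf{connected} if $s=1$. A \textbf{hyperbolic tower} is a chain of hyperbolic floors $T=T_m\geq\dots\geq T_0=\F$. Its \textbf{variety} $V^T$ is the set defined by the relations of a finite presentation of $T$ over $\F$.
\end{definition}

\begin{fact}[\cite{Sela6,Sela7}, see also \cite{GLS}]\label{Elementary}
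In a hyperbolic tower, each $T_i$ is torsion-free hyperbolic and each inclusion $T_{i-1}\leq T_i$ is elementary.
\end{fact}

We may thus regard the $T_i$ as elementary submodels of $\M$.

\subsection{Minimal rank towers}

A hyperbolic tower $T$ has \textbf{minimal rank} if every homomorphism $T\to\F*\Z$ fixing $\F$ pointwise has image $\F$. In that case each $T_i$ has minimal rank, since it is a retract of $T$.

\begin{lemma}\label{MinRank}
Let $T$ have minimal rank, and let $\Sigma$ be the surface of its top floor. Then this floor is connected. Moreover, if an endomorphism $h$ of $T$ fixing $\F$ kills a two-sided embedded circle $\gamma$ in the interior of $\Sigma$, then $\gamma$ bounds a disc or a M\"obius band, whose group is killed by $h$.
\end{lemma}

\begin{proof}
Suppose $s\geq2$. The group $H_2$ contains an edge group, so it is non trivial. Since $T'$ is finitely presented and $\F\preccurlyeq T'$, some retraction $T'\to\F$ is non trivial on $H_2$. Conjugating its restriction to $H_2$ by a generator of $\Z$ gives a map $T\to T'\to\F*\Z$ which contradicts minimal rank.

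So the floor is connected. If $\gamma$ is not the whole boundary of a subsurface of $\Sigma$, then $T/\langle\!\langle\gamma\rangle\!\rangle=Q*\Z$, where $Q$ contains the image of $T'$. If it is, the quotient is $Q*\pi_1W$, where $W$ is that subsurface capped by a disc. Unless $W$ is a sphere or a projective plane, the second factor maps onto $\Z$ in both cases. Mapping $Q$ to $\F$ by $h$ followed by a retraction, we again contradict minimal rank. The last assertion holds because $T$ is torsion-free.
\end{proof}

\subsection{Statement of the main results}

\begin{theorem}\label{OneFloor}
Let $T$ be a hyperbolic tower of minimal rank, whose top floor lies over $T'$ and has surface $\Sigma$. If $v$ is a finite generating tuple of $T$, then $U(v/T')\geq\omega^{\xi(\Sigma)}$.
\end{theorem}

\begin{theorem}\label{SeveralFloors}
Let $T=T_m\geq\dots\geq T_0=\F$ be any hyperbolic tower, and let $\Sigma_i$ be the surface of $T_i$ over $T_{i-1}$. Then
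\[
\SR(V^T)\geq\omega^{\xi(\Sigma_m)}+\dots+\omega^{\xi(\Sigma_1)}.
\]
In particular, if no $\Sigma_i$ is planar, then $\SR(V^T)\geq\omega^{-\chi(\Sigma_m)}+\dots+\omega^{-\chi(\Sigma_1)}$.
\end{theorem}

One sometimes allows $T_0$ to have further free factors, which are free groups or groups of closed hyperbolic surfaces. Such a tower maps onto $\F*\Z$, so its variety has rank $\infty$ by Fact \ref{NotSuperstable}.

\section{Definability of orbits}\label{Orbits}

Let $T,T',\Sigma,v$ be as in Theorem \ref{OneFloor}, and let $G=\Aut_{T'}(T)$ be the group of automorphisms fixing $T'$ pointwise. By Lemma \ref{MinRank}, $T$ is the fundamental group of an aspherical space $\X$, obtained by attaching $\Sigma$ along its boundary to a $K(T',1)$ complex $\X'$. Every homeomorphism of $\Sigma$ which fixes $\partial\Sigma$ pointwise induces an element of $G$.

A \textbf{curve} on a surface is the isotopy class of an embedded circle which is not boundary parallel and bounds neither a disc nor a M\"obius band. It may be one-sided. We identify a curve $\gamma$ of $\Sigma$ with an imaginary of $T$, namely the class of $\gamma$ up to conjugation and inversion. Since $\gamma$ fixes only one vertex of the Bass--Serre tree of the floor, it is not conjugate into $T'$, and distinct curves give distinct imaginaries.

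\begin{fact}[Nielsen, see {\cite[Theorem 13.1]{Hempel}}]\label{Nielsen}
A $\pi_1$-injective map of surfaces $(P,\partial P)\to(P',\partial P')$ with $\chi(P)<0$ is homotopic, as a map of pairs, to a covering.
\end{fact}

\begin{lemma}\label{Endomorphisms}
Let $h$ be an endomorphism of $T$ fixing $T'$ pointwise, such that $h(\pi_1\Sigma)$ is not conjugate into $T'$. Then $h\in G$, and $h$ acts on curves as a homeomorphism of $\Sigma$ does.
\end{lemma}

Note that every element of $G$ satisfies the hypothesis.

\begin{proof}
Let $\Sigma^\circ$ be $\Sigma$ minus an open collar of its boundary, and let $B=\partial\Sigma^\circ$. Represent $h$ by a map $f:\X\to\X$ which is the identity on $\X'$ and is transverse to $B$, with as few circles in $f^{-1}(B)$ as possible.

None of these circles is killed by $h$. Otherwise we could redefine $f$, on the disc or band given by Lemma \ref{MinRank}, to be a null-homotopic map into $B$. This does not change $h$, and pushing off $B$ then removes the circle. Hence the circles cut $\Sigma$ into pieces of non positive Euler characteristic.

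By hypothesis some piece is mapped into $\Sigma^\circ$. Let $P$ be any such piece, and lift $f|_P$ to the cover $\widehat\Sigma$ of $\Sigma^\circ$ with group $f_*\pi_1P$. The lift sends $\partial P$ to compact boundary components. We claim that the cover is finite.

If its group were cyclic, $\widehat\Sigma$ would deformation retract onto its only compact boundary component. We could then homotope $f|_P$ into $B$ relative to $\partial P$ and remove the circles $\partial P$. So a compact core of $\widehat\Sigma$ has negative Euler characteristic.

If the cover is infinite, this core has a boundary component $\beta$ which is not a component of $\partial\widehat\Sigma$. Choose an essential arc $\alpha$ in the core with both ends on $\beta$. Homotope the lift, relative to $\partial P$, into the core, off $\beta$ and transverse to $\alpha$. The preimage of $\alpha$ consists of two-sided circles killed by $h$. They bound discs or bands killed by $h$, which contain no component of $\partial P$ and so lie in $P$. The complement in $P$ of the outermost ones is connected, and its group still maps onto $\pi_1\widehat\Sigma$. But its image misses the essential arc $\alpha$. This contradiction proves the claim.

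Let $d$ be the degree of the cover. Comparing ranks of free groups gives
\[
1-\chi(\Sigma)\geq1-\chi(P)\geq1-d\,\chi(\Sigma).
\]
So $d=1$ and $\chi(P)=\chi(\Sigma)$. The map $\pi_1P\to\pi_1\Sigma^\circ$ is a surjection between free groups of the same rank, hence an isomorphism. By Fact \ref{Nielsen} we may assume that $f|_P$ is a homeomorphism.

All other pieces have Euler characteristic zero, so none of them maps into $\Sigma^\circ$. Each component of $\partial\Sigma$ is therefore joined by an annular piece to a component of $\partial P$. This uses all of $\partial P$, because $P\cong\Sigma$. After an isotopy, $P=\Sigma^\circ$. Now $f$ is a homeomorphism on $\Sigma^\circ$ and on $B$. It maps the closure of $\X\setminus\Sigma^\circ$ to itself, fixing the deformation retract $\X'$. Hence $f$ is a homotopy equivalence.
\end{proof}

For a finite tuple $C$ of curves, let $G_C$ be its pointwise stabilizer in $G$.

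\begin{proposition}\label{Definable}
If $C$ is non empty, then for every $e\in T^{eq}$ the orbit $G_C\,e$ is definable in $T$ over $T'C$.
\end{proposition}

\begin{proof}
Since $T$ is finitely presented and $T'$ is finitely generated, there is a formula in $x$ which says that $v\mapsto x$ defines an endomorphism fixing $T'$ and each imaginary of $C$. A curve is not conjugate into $T'$, so by Lemma \ref{Endomorphisms} this formula defines $G_C\,v$. Finally $e=\lambda(v)$ for some $\emptyset$-definable function $\lambda$, and $G_C\,e=\lambda(G_C\,v)$.
\end{proof}

\section{Paths and the Lascar rank}

Given a tuple $z$ and a formula $\phi(x,y)$, a \textbf{path} of length $n$ is a sequence $z=z_0,z_1,\dots,z_n$ such that $\phi(z_{i-1},z_i)$ holds for $1\leq i\leq n$.

\begin{lemma}\label{Paths}
Suppose that $\phi$ is over $A$, that $\phi(z,z')$ holds, and that $\tp(z'/A)=\tp(z/A)$. If only finitely many paths in $\M$ have any given length and endpoint, then $U(z/A)\geq U(z'/Az)\cdot\omega$.
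\end{lemma}

\begin{proof}
Starting from $z_0=z$, choose $z_i$ with $\tp(z_{i-1}z_i/A)=\tp(zz'/A)$, independent from $z_0\dots z_{i-1}$ over $Az_{i-1}$. This is possible because $z_{i-1}$ realizes $\tp(z/A)$. The path $z_0,\dots,z_n$ is algebraic over $Az_0z_n$. By Fact \ref{Ranks}, for every $n$,
\[
U(z/A)=U(z_n/A)\geq U(z_1\dots z_n/Az_0)\geq U(z'/Az)\cdot n.\qedhere
\]
\end{proof}

\section{Proof of the main results}

Let $Y$ be a non exceptional surface. We write $\Mod(Y)$ for the group of all its homeomorphisms up to isotopy, where isotopies may move the boundary. A \textbf{frame} of $Y$ is a finite tuple of curves which fills $Y$ and whose stabilizer in $\Mod(Y)$ fixes every curve of $Y$. A filling tuple has finite stabilizer, so it becomes a frame after adding finitely many curves.

The following proposition is proved in Section \ref{PingPongSec}.

\begin{proposition}\label{PingPong}
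Let $K\leq\Mod(Y)$ fix a curve $c$. There are a finite set $J\subseteq K$ and a class $\tau\in\Mod(Y)$, represented by a homeomorphism fixing $\partial Y$ pointwise, with the following property. If $S=(K\setminus J)\tau$, then for every $n$ the product map $S^n\to\Mod(Y)$ is at most $|J|^n$-to-one.
\end{proposition}

\subsection{Proof of Theorem \ref{OneFloor}}

We keep the notation of Section \ref{Orbits}. Let $C$ be a possibly empty tuple of disjoint curves which cuts $\Sigma$ into pairs of pants and one non exceptional surface $Y$. Put $A=T'C$. We prove by induction on $\xi(Y)$ that
\begin{equation}\label{Claim}
U(z/A)\geq\omega^{\xi(Y)}\quad\text{for every frame $z$ of $Y$.}
\end{equation}
The theorem follows by taking $C$ empty, since $z$ is definable over $v$.

By Lemma \ref{Endomorphisms}, an element of $G_C$ acts on curves as a homeomorphism of $\Sigma$. Up to isotopy this homeomorphism preserves $C$, and hence $Y$. Let $\Gamma\leq\Mod(Y)$ consist of the classes which act on the curves of $Y$ as some element of $G_C$ does. It contains the class of every homeomorphism fixing $\partial Y$ pointwise. If $z$ is a frame, then $G_{Cz}$ fixes every curve of $Y$. By Proposition \ref{Definable}, every curve of $Y$ is therefore definable over $Az$.

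We first find a curve $c$ of $Y$ such that
\begin{equation}\label{Step}
U(z/Ac)\geq\omega^{\xi(Y)-1}\quad\text{for every frame $z$ of $Y$.}
\end{equation}
If $\xi(Y)=1$, then $Y$ is a one-holed torus or a four-holed sphere. Any $c$ will do, since $z$ has infinite orbit under the Dehn twist about $c$.

Suppose $\xi(Y)>1$. If $Y$ has positive genus, let $c$ be a meridian of a handle or the core of a crosscap, chosen so that cutting along it lowers the genus by one. If $Y$ is planar, let $c$ cut off a pair of pants. In both cases we are left with a non exceptional surface $Y_0$ with $\xi(Y_0)=\xi(Y)-1$. A frame of $Y_0$ is definable over $Az$, so the induction hypothesis for $Cc$ gives (\ref{Step}).

Now fix a frame $z$. Let $K$ be the stabilizer of $c$ in $\Gamma$, and take $\tau$ and $S$ from Proposition \ref{PingPong}. The set $K\tau z=G_{Cc}\,\tau z$ is definable over $Ac$. The set $Sz$ is obtained from it by removing finitely many points. These points and $c$ are definable over $Az$, so $Sz$ is defined in $T$ by a formula $\phi(z,y)$, with $\phi$ over $A$.

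For $g\in\Gamma$, the formula $\phi(gz,y)$ then defines $gSz$. So the paths in $T$ are the sequences
\[
z,\quad s_1z,\quad s_1s_2z,\quad\dots,\quad s_1\cdots s_nz\qquad(s_i\in S).
\]
As $z$ has finite stabilizer in $\Mod(Y)$, Proposition \ref{PingPong} bounds the number of paths of length $n$ with a given endpoint, independently of that endpoint. This bound is first order, so it holds in $\M$.

Let $z'$ realize a non forking extension of $\tp(\tau z/Ac)$ to $Acz$. Then $\tp(z'/A)=\tp(z/A)$. Applying (\ref{Step}) to the frame $\tau z$ gives $U(z'/Az)\geq\omega^{\xi(Y)-1}$. In particular $z'$ is not algebraic over $Az$. It satisfies the formula defining $K\tau z$, so $\phi(z,z')$ holds. Lemma \ref{Paths} now gives (\ref{Claim}).\qed

\subsection{Proof of Theorem \ref{SeveralFloors}}

By Fact \ref{NotSuperstable} we may assume that $T$, and hence each $T_i$, has minimal rank. Let $v_i$ be a finite generating tuple of $T_i$. Lascar's inequality and Theorem \ref{OneFloor} give
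\[
U(v_i/\F)\geq U(v_i/T_{i-1})+U(v_{i-1}/\F)\geq\omega^{\xi(\Sigma_i)}+U(v_{i-1}/\F).
\]
The generators of the presentation defining $V^T$ form a point of $V^T$ which is interdefinable with $v_m$ over $\F$. So $\SR(V^T)\geq U(v_m/\F)$, and the theorem follows.\qed

\section{Finding almost unique products}\label{PingPongSec}

Let $ML$ be the space of measured laminations of $Y$ if $Y$ is orientable, and of its orientation double cover otherwise. In the second case we identify a curve with its preimage, and let $\Mod(Y)$ act through orientation preserving lifts. We use the following classical results of Thurston (see \cite{FLP,Ivanov}, and \cite{Penner} for pseudo-Anosov maps of non orientable surfaces).

\begin{fact}
\begin{enumerate}
\item The projectivization $PML$ is a sphere. The intersection number $i$ on $ML\times ML$ is continuous, homogeneous in each variable and invariant under $\Mod(Y)$.
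\item If the curves $\gamma_1,\dots,\gamma_r$ fill $Y$, then $\|x\|=\sum_j i(x,\gamma_j)$ is positive for $x\neq0$, and only finitely many curves have norm below a given bound.
\item $Y$ carries a pseudo-Anosov map $f$. Each of its invariant laminations $\mu^+,\mu^-$ has positive intersection with every lamination which is not a multiple of it, and in particular with every curve. The powers $f^n$ converge to $\mu^+$ uniformly on compact subsets of $PML\setminus\{\mu^-\}$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Proposition \ref{PingPong}]
The set $H=\{u\in ML: i(u,c)=1\}$ is $K$-invariant. We identify it with an open subset of $PML$, which contains $\mu^+$ and $\mu^-$ but not $c$.

The function $x\mapsto i(x,\mu^+)+i(x,c)$ is positive on the compact set $\{\|x\|=1\}$. So there are $\varepsilon>0$ and a compact neighbourhood $\Omega^+$ of $\mu^+$ in $H$ such that
\[
i(x,u)+i(x,c)\geq\varepsilon\|x\|\qquad(x\in ML,\ u\in\Omega^+).
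\]
For $k\in K$, put $x=k^{-1}\gamma_j$ and sum over $j$. Since $kc=c$, we get
\[
\|ku\|+\|c\|\geq\varepsilon\sum_j\|k^{-1}\gamma_j\|\qquad(u\in\Omega^+).
\]
The tuple $(\gamma_j)$ has finite stabilizer, so the right hand side exceeds any given bound for all but finitely many $k$. Thus, if $\Omega^-$ is a compact neighbourhood of $\mu^-$ in $H$, the set
\[
J=\{k\in K: k\Omega^+\cap(\Omega^+\cup\Omega^-)\neq\emptyset\}
\]
is finite.

Put $D=PML\setminus\Omega^-$. Choose a power $\tau$ of $f$ which preserves each oriented boundary component and satisfies $\tau D\subseteq\Omega^+$. It has a representative fixing $\partial Y$ pointwise. For $k\in K\setminus J$ we have $k\tau D\subseteq k\Omega^+\subseteq D$. Since $c\in D$, a product $g=k_1\tau\cdots k_n\tau$ of elements of $S$ satisfies $gc\in k_1\Omega^+$. If also $gc\in k_1'\Omega^+$ with $k_1'\in K$, then $k_1^{-1}k_1'\in J$. So $g$ determines $k_1$ up to $|J|$ choices. Cancel $k_1\tau$ and repeat.
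\end{proof}

This completes the proof of the lower bounds.

\section{The four-holed sphere}\label{Planar}

We now show that the exponent $-\chi$ is not valid for all planar surfaces. Let $\F=\F(a_1,a_2,a_3)$ and
\[
T=\langle\,\F,t_1,t_2,t_3\mid t_1a_1t_1^{-1}\cdot t_2a_2t_2^{-1}\cdot t_3a_3t_3^{-1}=a_1a_2a_3\,\rangle .
\]
This is a hyperbolic floor over $\F$, with retraction $r_0:t_i\mapsto1$. Its surface $\Sigma$ is a four-holed sphere, attached along $a_1$, $a_2$, $a_3$ and $a_1a_2a_3$.

\begin{theorem}\label{Counterexample}
For this floor $\SR(V^T)=\omega$, whereas $\omega^{-\chi(\Sigma)}=\omega^2$.
\end{theorem}

We prove no upper bound for other surfaces.

\subsection{Quoted results}

In this section all morphisms fix $\F$ pointwise, and all systems of equations are finite. A \textbf{general tower} over a group $N$ is built from the free product of $N$ with a finitely generated free group by adding finitely many floors. Each is a connected hyperbolic floor, or an abelian floor $L'*_{\langle u\rangle}(\langle u\rangle\oplus\Z^l)$ with $\langle u\rangle$ maximal abelian in $L'$. Below, $s$ ranges over the standard bases of the groups $\Z^l$, and $u$ is the element belonging to the same floor as $s$.

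\begin{fact}\label{Heavy}
\begin{enumerate}
\item (Quantifier elimination, in the form given in \cite{KM}.) Every formula over $\F$ is equivalent to a Boolean combination of formulas
\[
\forall y\,\bigl(E(x,y)=1\to\exists w\ E'(x,y,w)=1\bigr),
\]
where $E$ and $E'$ are systems of equations over $\F$.
\item (Completions, \cite[Section 1]{Sela2}.) For any system $E$ over $\F$ there are finitely many general towers $L$ over $\F$, each with a chosen solution of $E$, with the following property. Every solution in $\F$ is the image of a chosen one under a morphism $h:L\to\F$ with $h(s)\in\langle h(u)\rangle$ for all $s$.
\item (Formal solutions on a covering closure, \cite[Section 2]{Sela7}; see also \cite{Heil}.) Let $L$ be a general tower over a non abelian torsion-free hyperbolic group $N$. Let $E'$ be a system over $L$ whose image under every retraction $L\to N$ is solvable in $N$. Then there is $n\geq1$ such that, for every choice of integers $j(s)$, the system $E'$ is solvable in the tower obtained from $L$ by enlarging the groups $\langle u\rangle\oplus\Z^l$ with $n$-th roots of the elements $su^{j(s)}$.
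\item (\cite[Corollary 6.27]{BS}.) The structure induced on the centralizer of $a_1$ is that of the pure group $\Z$. In particular this centralizer has Lascar rank $1$.
\end{enumerate}
\end{fact}

Call $h:L\to\M$ \textbf{admissible} if, for all $s$ and $n$, one of the elements $h(su^j)$ with $0\leq j<n$ is an $n$-th power. By (2) and compactness, every solution of $E$ in $\M$ is the image of a chosen one under an admissible morphism. In the situation of (3), an admissible $h$ extends to one of the enlarged towers, because $\M$ is torsion-free and its non trivial elements have abelian centralizers. So $h(E')$ is solvable in $\M$.

\subsection{Twists}

We identify the points of $V^T$ in a group $L\geq\F$ with the morphisms $h:T\to L$. A curve or boundary component $\gamma$ of $\Sigma$ splits $T$ as an HNN extension over $\langle\gamma\rangle$. A \textbf{twist} of $h$ multiplies the image of the stable letter by an element centralizing $h(\gamma)$. Precomposition with a Dehn twist is an example.

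Two morphisms are \textbf{close} if finitely many twists lead from one to the other. Closeness is preserved by postcomposition, and is a union of $\F$-definable relations. We need two observations.
\begin{itemize}
\item[(a)] Cut $\Sigma$ along a curve into two pairs of pants. If two morphisms agree up to conjugation on each of the two pants groups, then they are close. Indeed, they are conjugate on each vertex group of the resulting decomposition of $T$ and equal on $\F$, so they differ by twists along its five edges.
\item[(b)] By Artin's theorem \cite{Artin}, an endomorphism of the group $\F$ which fixes $a_1a_2a_3$ and sends each $a_i$ to a conjugate is a pure braid automorphism. Hence every morphism $T\to\F$ is $r_0$ precomposed with Dehn twists. It maps $\pi_1\Sigma$ isomorphically onto $\F$, and each $\gamma$ to a primitive element.
\end{itemize}
By (b) and $\F\preccurlyeq\M$, for any $h:T\to\M$ the element $h(\gamma)$ has the type of $a_1$ over $\emptyset$. Facts \ref{Heavy}(4) and \ref{Ranks} then show that a point $h'$ obtained from $h$ by $n$ twists satisfies $U(h'/\F h)\leq n$.

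Call a floor over $L'$ \textbf{special} if it attaches $\Sigma$ to $\F\leq L'$ as in $T$, so that it yields $L'*_{\F}T$. For each special floor we fix such an inclusion of $T$.

\begin{lemma}\label{Solutions}
Let $L$ be a general tower over $\F$. Every morphism $h:T\to L$ is close to $r_0$ or to the inclusion of a special floor.
\end{lemma}

\begin{proof}
We use induction on the number of floors, counting each free factor $\Z$ as a floor which is an HNN extension over the trivial group. The case $L=\F$ is (b). Let the top floor have retraction $r:L\to L'$.

By (b), $h$ is injective on $\pi_1\Sigma$. So $\pi_1\Sigma$ acts on the Bass--Serre tree of the floor with cyclic or trivial edge stabilizers, and its boundary elements fix vertices of type $L'$. Such an action has a fixed point, or has a minimal subtree dual to disjoint curves \cite[Theorem III.2.6]{MS}. In either case some curve cuts $\Sigma$ into two pairs of pants whose groups fix vertices. If both vertices are of type $L'$, then $h$ is close to $r\circ h$ by (a), and the induction hypothesis applies.

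Otherwise one of the pants groups, being non abelian, fixes a surface vertex $p$, with surface $\Sigma'$. Let $P=\Sigma$ if $\pi_1\Sigma$ fixes $p$, and let $P$ be that pair of pants if not. Each boundary element of $P$ fixes a second vertex, and hence an edge at $p$. Fact \ref{Nielsen} gives a covering $P\to\Sigma'$. Since $P$ is planar with $\chi(P)\geq-2$ and $\Sigma'$ is non exceptional, we have $P=\Sigma$ and the covering is a homeomorphism.

Thus $\Sigma'$ is attached along elements conjugate to $a_1,a_2,a_3,a_1a_2a_3$ in $L$. Applying $r$ shows that they are so conjugate in $L'$, so the floor is special. Let $\iota$ be its inclusion. On $\pi_1\Sigma$, the map $h$ is conjugate to $\iota\circ\sigma_*$ for a homeomorphism $\sigma$ of $\Sigma$. The four attaching elements and their inverses are pairwise non conjugate, so $\sigma$ preserves each oriented boundary component. It is therefore isotopic to a product of Dehn twists, and $h$ is close to $\iota$ by (a).
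\end{proof}

\begin{lemma}\label{UniqueType}
Let $x=(x_1,\dots,x_k)$ be a tuple of points of $V^T(\M)$ such that no two of $r_0,x_1,\dots,x_k$ are close. Then $\tp(x/\F)$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $N$ be the hyperbolic tower $T*_{\F}\dots*_{\F}T$ with $k$ factors, and let $\iota\in V^T(N)^k$ be the tuple of inclusions. By (b), no $\iota_j(\gamma)$ is a proper power, so each generates its centralizer. Twisting $\iota_j$ thus amounts to applying an automorphism of $N$ which fixes the other factors. Hence any tuple in $N$ which is termwise close to $\iota$ lies in $\Aut_{\F}(N)\,\iota$.

Suppose that a system $E(x,y)=1$ holds in $\M$ for some $y$, and add to it the equations of $V^T$ for each $x_j$. We obtain a general tower $L$, a solution $(\bar x,\bar y)$ in $L$, and an admissible morphism sending it to $(x,y)$. No two of $r_0,\bar x_1,\dots,\bar x_k$ are close. By Lemma \ref{Solutions}, the $\bar x_j$ are close to the inclusions of $k$ distinct special floors. These floors are attached to $\F$, so we may attach them first. Then $L$ is a general tower over $N$, and $\bar x$ is termwise close to $\iota$. It follows that
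\begin{equation}\label{Retractions}
\rho(\bar x)\in\Aut_{\F}(N)\,\iota\quad\text{for every retraction }\rho:L\to N .
\end{equation}
Such retractions exist. So whenever $E(x,y)=1$ is solvable for $y$ in $\M$, the system $E(\iota,y)=1$ is solvable in $N$.

It suffices to show that $\M\models\psi(x)$ if and only if $N\models\psi(\iota)$, for each formula $\psi$ displayed in Fact \ref{Heavy}(1).

Assume $\M\models\psi(x)$, and let $E(\iota,y(\iota))=1$ in $N$, where $y(\cdot)$ is a tuple of words over $\F$. Then $E(x,y(x))=1$, so $E'(x,y(x),w)=1$ is solvable in $\M$. By the above, $E'(\iota,y(\iota),w)=1$ is solvable in $N$.

Conversely, assume $N\models\psi(\iota)$, let $E(x,y)=1$ in $\M$, and take $L$ as above. By (\ref{Retractions}), Fact \ref{Heavy}(3) applies to the system $E'(\bar x,\bar y,w)=1$. So its admissible image $E'(x,y,w)=1$ is solvable in $\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Counterexample}]
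Theorem \ref{SeveralFloors} gives $\SR(V^T)\geq\omega$. For the converse we show that every definable $X\subseteq V^T$ which forks over $\F$ has finite Shelah rank. Let $X$ be defined over a small model $M\supseteq\F$.

Suppose that some $x\in X$ is close to no point of $V^T(M)$. Non forking extensions of a type over a model are finitely satisfiable in that model. So no two terms of a Morley sequence of $\tp(x/M)$ are close, and the same holds for $\tp(x/\F)$. No term is close to $r_0$ either. By Lemma \ref{UniqueType}, the two sequences have the same type over $\F$. The first is therefore independent over $\F$, so $\tp(x/M)$ does not fork over $\F$. This contradicts $x\in X$.

By compactness there is now an $n$ such that every point of $X$ is within $n$ twists of a point of $V^T(M)$. So the types in $X$ have Lascar rank at most $n$. Passing to a definable subset which forks over a set of definition of $X$ lowers this bound by at least one. By induction on $n$, we get $\SR(X)\leq n$.
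\end{proof}

\end{document}
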